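\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage[hidelinks]{hyperref}
\def\ex{\mathrm{ex}}
\def\dist{\mathrm{dist}}
\def\tr{\operatorname{tr}}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\A{\mathbf{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Extremal graphs in the generalized Tur\'an problem for odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beke and Janzer showed that for odd $k\geq 7$ and large $n$, the $C_{k-2}$-free graphs on $n$ vertices with the most $k$-cycles are the balanced blow-ups of $C_k$. They conjectured that for all odd $k>\ell\geq 3$ and large $n$, every $C_\ell$-free graph on $n$ vertices with the most $k$-cycles is a blow-up of $C_{\ell+2}$. We prove this for all but finitely many pairs $(k,\ell)$.

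We also find the point at which the extremal blow-up stops being balanced. For large $\ell$, this happens at $k=\ell+(c+o(1))\ell^{1/3}$, where $c\approx 5.336$ is an explicit constant. This determines asymptotically the range in which a conjecture of Grzesik and Kielak is true.
\end{abstract}

\section{Introduction}

For graphs $F$ and $H$, the \emph{generalized Tur\'an number} $\ex(n,F,H)$ is the largest number of copies of $F$ in an $n$-vertex graph with no copy of $H$. Results of this type go back to Zykov \cite{Zyk}, and the general problem was posed by Alon and Shikhelman \cite{AS}; see \cite{GP} for a survey. For two cycles, the order of magnitude was studied by Gishboliner and Shapira \cite{GS}. We consider $\ex(n,C_k,C_\ell)$ for odd $k>\ell\geq 3$. Here the order of magnitude is $n^k$, and the problem is to find the extremal graphs.

The natural candidates are the \emph{blow-ups} of $C_{\ell+2}$. Such a graph consists of $\ell+2$ cyclically arranged independent sets, with two vertices adjacent exactly when they lie in consecutive sets. It is \emph{balanced} if the sizes of the sets differ by at most one. The case $(k,\ell)=(5,3)$ is the pentagon problem of Erd\H os \cite{Erd}. It was solved with flag algebras by Grzesik \cite{Grz} and by Hatami, Hladk\'y, Kr\'al', Norine and Razborov \cite{HHKNR}, and Lidick\'y and Pfender \cite{LP} found the extremal graphs for every $n$. For odd $k\geq 7$, Grzesik and Kielak \cite{GK} proved that $\ex(n,C_k,C_{k-2})=(1+o(1))(n/k)^k$. Beke and Janzer \cite{BJ} then showed that for large $n$ the extremal graphs are exactly the balanced blow-ups of $C_k$, and a stronger stability theorem was given by Chen, Hou, Hu and Liu \cite{CHHL}.

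All these results concern $k=\ell+2$. Grzesik and Kielak conjectured that the balanced blow-up of $C_{\ell+2}$ is asymptotically optimal for every odd $k>\ell$, and reported a numerical verification for $k\leq 7$. Beke and Janzer showed that it is beaten by an unbalanced blow-up once $k\geq \ell+C\ell/\log\ell$, and proposed the following instead.

\begin{conjecture}[Beke and Janzer \cite{BJ}]\label{conj}
Let $k>\ell\geq 3$ be odd and let $n$ be sufficiently large. Then every $n$-vertex $C_\ell$-free graph with $\ex(n,C_k,C_\ell)$ copies of $C_k$ is a blow-up of $C_{\ell+2}$.
\end{conjecture}

To our knowledge, no case with $k>\ell+2$ has been proved. Our main result leaves only finitely many pairs open.

\begin{theorem}\label{thm:main}
There is an absolute constant $k_0$ with the following property. If $k>\ell\geq 3$ are odd, $k\geq k_0$ and $n\geq n_0(k)$, then every $n$-vertex $C_\ell$-free graph with $\ex(n,C_k,C_\ell)$ copies of $C_k$ is a blow-up of $C_{\ell+2}$.
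\end{theorem}

Thus the conjecture holds for every odd $k>\ell$ when $\ell$ is large, and it holds for all long odd cycles in triangle-free graphs. The proof does not use a computer.

Our second result shows how far the balanced blow-up remains extremal. Let $a\approx 0.9405$ be the positive solution of $1-a=e^{-3a}$, and put $c=2(a^2(1-a))^{-1/3}\approx 5.336$.

\begin{theorem}\label{thm:bal}
For every $\epsilon>0$ there is $\ell_0$ such that the following hold for all odd $k>\ell\geq\ell_0$.
\begin{itemize}
\item[(i)] If $k\leq \ell+(c-\epsilon)\ell^{1/3}$ and $n$ is sufficiently large, then every $n$-vertex $C_\ell$-free graph with $\ex(n,C_k,C_\ell)$ copies of $C_k$ is a balanced blow-up of $C_{\ell+2}$.
\item[(ii)] If $k\geq \ell+(c+\epsilon)\ell^{1/3}$, then some unbalanced blow-up of $C_{\ell+2}$ has asymptotically more copies of $C_k$ than the balanced one.
\end{itemize}
\end{theorem}

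Both theorems are proved in Section \ref{sec:proofs}. Section \ref{sec:remarks} records two consequences of the proof and discusses the remaining cases.

\section{The proofs of Theorem \ref{thm:main} and Theorem \ref{thm:bal}}\label{sec:proofs}

The optimal class sizes are not known in general, so we do not aim for an explicit upper bound. Instead we pass to weighted graphs, in the spirit of Zykov \cite{Zyk} and Motzkin and Straus \cite{MS}, and show that a nearly optimal weighted graph has a homomorphism to $C_{\ell+2}$. Section \ref{sec:weights} sets this up. Section \ref{sec:large} treats large $\ell$ and arbitrary $k$, while Section \ref{sec:fixed} treats fixed $\ell$ and large $k$. The two theorems are deduced in Sections \ref{sec:exact} and \ref{sec:bal}.

\textbf{Notation.} Throughout, $g=\ell+2\geq 5$ and $k=g+2m$ with $m\geq 0$. The \emph{odd girth} of a graph is the length of its shortest odd cycle, or equivalently of its shortest closed walk of odd length. We write $S_j(v)$ and $B_j(v)$ for the sets of vertices at distance exactly $j$ and at most $j$ from $v$, and call them spheres and balls. All logarithms are natural.

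\subsection{Weighted graphs}\label{sec:weights}

A \emph{weighted graph} is a finite graph $G$ with weights $\mu(v)\geq0$ on its vertex set $V$. The weight $\mu(S)$ of a set is the sum of the weights of its elements, and $d(v)=\mu(N(v))$. The weight of a pair or a sequence of vertices is the product of the weights of its terms. We use the following two classical results, whose weighted forms follow by taking blow-ups. In a triangle-free graph of total weight $w$, the edges have total weight at most $w^2/4$ (Mantel's theorem). If moreover all degrees exceed $2w/5$, then the graph is bipartite \cite{AES}.

Let $W_j(x,y)$ be the sum of $\mu(v_1)\cdots\mu(v_{j-1})$ over all walks $xv_1\dots v_{j-1}y$. Put
\[t(v)=W_k(v,v)\qquad\text{and}\qquad T=\sum_v\mu(v)t(v),\]
so that $T$ is the total weight of the closed walks $(v_0,\dots,v_{k-1})$. Let $\tau$ be the supremum of $T$ over all weighted graphs of total weight $k$ and odd girth at least $g$. By homogeneity, a weighted graph of total weight $k+s$ and odd girth at least $g$ satisfies
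\begin{equation}\label{eq:hom}
T\leq(1+s/k)^k\tau\leq e^s\tau .
\end{equation}

\begin{definition}
A weighted graph is \emph{tight} if it has odd girth at least $g$, its weights are positive and sum to $k$, and $t(v)\geq(1-k^{-4})\tau/k$ for every vertex $v$.
\end{definition}

\begin{proposition}\label{prop:key}
There is an absolute constant $k_0$ such that if $k\geq k_0$, then every tight graph has a homomorphism to $C_g$.
\end{proposition}

In a tight graph we have $(1-k^{-4})\tau\leq T\leq\tau$. Let $X=(X_i)_{i\in\mathbb Z_k}$ be a random closed walk, chosen with probability proportional to its weight. Write $X(S)$ for the number of $i$ with $X_i\in S$.

\begin{lemma}\label{lem:basic}
Every tight graph has the following properties.
\begin{itemize}
\item[(a)] If a new vertex with neighbourhood $N$ can be added keeping the odd girth at least $g$, then $\sum_{x,y\in N}\mu(x)\mu(y)W_{k-2}(x,y)\leq(1+2k^{-2})\tau/k$. In particular, $t(v)\leq(1+2k^{-2})\tau/k$ for all $v$.
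\item[(b)] For every $S\subset V$, we have $\E X(S)=(1+O(k^{-2}))\mu(S)$ and $\Pr(X(S)=0)\leq2e^{-\mu(S)}$.
\item[(c)] For every edge $uv$, we have $W_{k-1}(u,v)\leq4\tau/k$. Hence $d(v)\geq1/5$ for all $v$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F$ be the sum in (a), and give the new vertex weight $s=k^{-2}$. By (\ref{eq:hom}), $T+skF\leq(1+s+s^2)\tau$, and $T\geq(1-s^2)\tau$ gives the claimed bound. We may take $N=N(v)$, since duplicating a vertex preserves the odd girth.

The first part of (b) follows from (a) and $\Pr(X_i=v)=\mu(v)t(v)/T$. For the second, apply (\ref{eq:hom}) to $G-S$.

For (c), increase both $\mu(u)$ and $\mu(v)$ by $1$. Then (\ref{eq:hom}) gives $2kW_{k-1}(u,v)\leq e^2\tau$. Finally, $t(v)=\sum_{u\in N(v)}\mu(u)W_{k-1}(u,v)\leq 4d(v)\tau/k$.
\end{proof}

The homomorphism will always come from the next lemma.

\begin{lemma}\label{lem:cut}
Let $G$ be a weighted graph of odd girth at least $g$, and let $Z$ be an independent set such that $G-Z$ is bipartite. If $\mu(N(v)\cap Z)>\mu(Z)/2$ for every $v\in N(Z)$, then $G$ has a homomorphism to $C_g$.
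\end{lemma}

\begin{proof}
Let $V^+,V^-$ be a bipartition of $G-Z$ and let $N^\pm=N(Z)\cap V^\pm$. Any two vertices of $N(Z)$ have a common neighbour. A path from $N^+$ to $N^-$ in $G-Z$ has odd length, which must therefore be at least $g-2$. Let $h(v)$ be the distance from $v$ to $N^+$ in $G-Z$. Map $Z$ to $0$, each $v\in V^+$ to $\min(1+h(v),g-2)$ and each $v\in V^-$ to $\min(1+h(v),g-1)$. Adjacent vertices of $G-Z$ get consecutive values, $N^+$ is mapped to $1$, and $N^-$ is mapped to $g-1$.
\end{proof}

\subsection{Large odd girth}\label{sec:large}

In this subsection $G$ is tight, and asymptotic notation refers to $g\to\infty$, uniformly in $k\geq g$ and $G$. Put $r=(g-1)/2$. A ball of radius at most $r-1$ is properly coloured by the parity of the distance from its centre, so it cannot contain $X$.

We first show that, outside a few small balls, the total weight is at most about $g$. The proof starts with a sampling inequality of the kind used in \cite{KNV,GK}.

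\begin{lemma}\label{lem:light}
There is a set $Q$ of $o(g)$ vertices such that $L=V\setminus\bigcup_{v\in Q}B_3(v)$ has weight at most $g+o(g)$.
\end{lemma}

\begin{proof}
If $m\leq g/\sqrt{\log g}$, take $Q=\emptyset$. Assume that $m$ is larger. Giving weight $m+1$ to two adjacent vertices of $C_g$ and weight $1$ to the others, as in \cite{BJ}, shows that
\begin{equation}\label{eq:crude}
\tau\geq 2km^{2m}.
\end{equation}
The sum of $\prod_{i=0}^{k-1}\mu(v_i)\prod_{i=0}^{k-2}d(v_i)^{-1}$ over all walks $v_0\dots v_{k-1}$ equals $k$. Therefore $\E\prod_{i=0}^{k-2}d(X_i)^{-1}\leq k/T\leq m^{-2m}$. Put $\sigma_i=\sqrt{d(X_i)d(X_{i+1})}$. Jensen's inequality and cyclic symmetry give
\begin{equation}\label{eq:jensen}
\E\sum_{i\in\mathbb Z_k}\log\sigma_i=k\,\E\log d(X_0)\geq2m\log m .
\end{equation}
Let $xy$ be an edge maximising $d(x)+d(y)$, and call the maximum $2M$. The complement of $N=N(x)\cup N(y)$ has weight $\rho=k-2M$. Since $\sigma_i\leq M$, we get $\log M\geq\frac{2m}{k}\log m$, so $M\to\infty$.

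Fix an outcome of $X$ and write $S_j=S_j(X_0)$. For each $0\leq j\leq r-1$, at least two steps of $X$ go between $S_j$ and $S_{j+1}$. As $G$ is triangle-free, each of them satisfies $2\sigma_i\leq\mu(S_{j-1}\cup\dots\cup S_{j+2})$. The set $N$ has diameter at most $3$, so it meets this union for at most $7$ values of $j$. Hence there are $s=2(r-7)=g-15$ steps with $\sum\sigma_i\leq4\rho$. Let $Y$ be the number of $i$ with $\sigma_i\leq\sqrt M$. By AM-GM,
\[\sum_i\log\sigma_i\leq s\log(4\rho/s)+(2m+15)\log M-\tfrac12\max(Y-s,0)\log M .\]
Using $\log z\leq z-1$, we have $s\log(4\rho/s)\leq\rho/2+2g$ and $2m\log(M/m)\leq g-\rho$. Together with (\ref{eq:jensen}), this gives
\[\rho+\log M\cdot\E\max(Y-s,0)\leq6g+30\log M.\]
In particular, $\E Y\leq g+o(g)$ and $\rho/\sqrt M=o(g)$.

Take a maximal set of vertices of degree greater than $\sqrt M$ whose neighbourhoods are disjoint from each other and from $N$, and add $x$ and $y$ to obtain $Q$. Then $|Q|\leq2+\rho/\sqrt M=o(g)$, and every vertex of degree greater than $\sqrt M$ is within distance $2$ of $Q$. So $X_i\in L$ implies $\sigma_i\leq\sqrt M$. Thus $X(L)\leq Y$, and Lemma \ref{lem:basic}(b) completes the proof.
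\end{proof}

\begin{lemma}\label{lem:sphere}
For every $v\in V$ and $\log g\leq j\leq r-1$, we have $\mu(S_j(v))\geq2-o(1)$.
\end{lemma}

\begin{proof}
Since $t(v)>0$, there is a shortest path of length $r$ starting at $v$. Taking every third vertex on it gives disjoint neighbourhoods, so $\mu(B_{j-1}(v))\geq(j-1)/15$ by Lemma \ref{lem:basic}(c). By Lemma \ref{lem:basic}(b), $X$ meets $B_{j-1}(v)$ with probability $1-o(1)$. In that case $X$ visits $S_j(v)$ at least twice, because it also leaves $B_j(v)$. Now apply Lemma \ref{lem:basic}(b) to $S_j(v)$.
\end{proof}

\begin{lemma}\label{lem:circle}
A shortest odd cycle $C$ of $G$ has length $g+o(g)$, and every vertex is within distance $o(g)$ of $C$.
\end{lemma}

\begin{proof}
All but at most $7|Q|$ of the spheres about a given vertex lie in $L$. By Lemma \ref{lem:sphere}, $\mu(L\cap B_j(v))\geq2j-o(g)$ for $j\leq r-1$. So if a bounded number of disjoint balls have radii at most $r-1$, then their radii sum to at most $g/2+o(g)$.

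Let $h\geq g$ be the length of $C$. By minimality, distances along $C$ equal distances in $G$. Two balls of radius $\min(r-1,\lfloor(h-3)/4\rfloor)$ about opposite vertices of $C$ are disjoint, which gives $h=g+o(g)$. Suppose that $\dist(v,C)>\epsilon g$ for a fixed $0<\epsilon<1/2$. With $b=\lceil2/\epsilon\rceil$, place $b$ disjoint balls of radius $\lfloor h/(2b)\rfloor-1$ along $C$. They are disjoint from $B_{\lfloor\epsilon g/2\rfloor}(v)$, and the $b+1$ radii sum to at least $(1+\epsilon)g/2-O(b)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:window}
If $g$ is large, then there are disjoint independent sets $Z_{-2},\dots,Z_2$ such that $G-Z_i$ is bipartite and $\mu(Z_i)=1+o(1)$ for all $i$, and $N(Z_i)\subset Z_{i-1}\cup Z_{i+1}$ for $|i|\leq1$.
\end{lemma}

\begin{proof}
Write $C=(c_i)_{i\in\mathbb Z_h}$, $c_*=c_{(h-1)/2}$ and $S_j=S_j(c_0)$, and let $g/8\leq j\leq g/4$. By Lemma \ref{lem:circle}, each vertex of $S_j$ is within distance $o(g)$ of $c_j$ or of $c_{-j}$. These two vertices are at distance at least $g/4$. So we obtain a partition $S_j=S_j^+\cup S_j^-$, and for $j,j'$ in this range no edge joins $S_j^+$ to $S_{j'}^-$.

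We claim that $G-S_j^+$ is bipartite. Colour $B_j(c_0)$ by the parity of the distance from $c_0$, and colour $V\setminus B_{j-1}(c_0)$ by the parity of the distance from $c_*$. The latter set lies within distance $3g/8+o(g)$ of $c_*$ by Lemma \ref{lem:circle}, so both colourings are proper. Any $u,u'\in S_j^-$ are joined by a path of length $o(g)$. Completing it by shortest paths to $c_0$, or by shortest paths to $c_*$, gives closed walks of length less than $g$, and so of even length. It follows that both colourings are constant on $S_j^-$. After possibly swapping the colours in one of them, they combine into a proper colouring of $G-S_j^+$. In the same way $G-S_j^-$ is bipartite.

Thus $X$ always meets both sets, and $\mu(S_j^\pm)\geq1-o(1)$. By Lemmas \ref{lem:light} and \ref{lem:sphere}, all but $o(g)$ of the spheres $S_1,\dots,S_{r-1}$ have weight $2+o(1)$. Choose five consecutive such spheres $S_{j-2},\dots,S_{j+2}$ in the above range, and put $Z_i=S^+_{j+i}$.
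\end{proof}

\begin{lemma}\label{lem:largeg}
There is $g_0$ such that if $k\geq g\geq g_0$, then every tight graph has a homomorphism to $C_g$.
\end{lemma}

\begin{proof}
Each $X(Z_i)$ is at least $1$ and has mean $1+o(1)$. So the event $\mathcal E$ that all five equal $1$ has probability $1-o(1)$. On $\mathcal E$, the walk passes through $Z_{-2},\dots,Z_2$ consecutively, in one of the two directions.

Let $uv$ be an edge with $u\in Z_i$ and $v\in Z_{i+1}$. Move all the weight of $Z_i$ to $u$ and all the weight of $Z_{i+1}$ to $v$. Afterwards the closed walks still have total weight at most $\tau$, so
\[\Pr(\mathcal E\text{ holds and $X$ visits $u$ and $v$})\leq\frac{\tau}{T}\cdot\frac{\mu(u)\mu(v)}{\mu(Z_i)\mu(Z_{i+1})}.\]
Summing over $uv$ shows that the non-adjacent pairs in $Z_i\times Z_{i+1}$ have total weight $o(1)$. Hence there is a set $Y$ of weight $o(1)$ such that $\mu(N(u)\cap Z_1)=1-o(1)$ for all $u\in(Z_0\cup Z_2)\setminus Y$.

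Now let $v$ be any vertex of $Z_1$. We have $t(v)=\sum_{u,u'\in N(v)}\mu(u)\mu(u')W_{k-2}(u,u')$. By Lemma \ref{lem:basic}(c), the terms with $u\in Y$ or $u'\in Y$ contribute at most $8\mu(Y)\tau/k$. In every other term, $\mu(N(u)\cap N(u')\cap Z_1)=1-o(1)$. Inserting this factor, we get
\[kt(v)/\tau\leq(1+o(1))\,\E\big|\{i:X_i\in Z_1\text{ and }X_{i-1},X_{i+1}\in N(v)\}\big|+o(1).\]
On $\mathcal E$, the set on the right has size at most $X(N(v)\cap Z_0)$. The complement of $\mathcal E$ contributes at most $\E X(Z_1)-\Pr(\mathcal E)=o(1)$. As $G$ is tight, it follows that $\mu(N(v)\cap Z_0)\geq1-o(1)$. The same holds for every $v\in Z_{-1}$, so Lemma \ref{lem:cut} applies with $Z=Z_0$.
\end{proof}

\subsection{Fixed odd girth}\label{sec:fixed}

In this subsection $g\geq5$ is fixed, $k\to\infty$ and $G$ is tight. Put $M=k/2$, $q=(g-3)/2$ and $p(v)=d(v)/M$. We write $\int_Sf$ for $\sum_{v\in S}\mu(v)f(v)$, omitting $S$ when $S=V$. We shall see that $G$ consists of an almost complete bipartite graph together with $2q-1$ classes of weight about $1$.

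\begin{lemma}\label{lem:lower}
We have $\tau\geq(1-o(1))kM^{k-2q}e^{-2q}$.
\end{lemma}

\begin{proof}
Let $s=2q-1$, $M'=M-s/2$ and $\alpha=\sqrt{M/2}$. Give four consecutive vertices $x',y,x,y'$ of $C_g$ the weights $\alpha,M'-\alpha,M'-\alpha,\alpha$, and give the other $s$ vertices weight $1$. Consider walks $x'y\dots xy'$ with $k-s$ vertices which alternate between $\{x,x'\}$ and $\{y,y'\}$. Choose the $k-s-4$ middle vertices independently, with probabilities proportional to their weights. By Harris's inequality \cite{Har}, which says that decreasing events in a product space are positively correlated, the probability that $x'$ and $y'$ are never consecutive is at least $(1-\alpha^2/M'^2)^k=e^{-1}+o(1)$. Closing these walks through the other $s$ vertices gives
\[T\geq2k\alpha^2(M'-\alpha)^2M'^{\,k-s-4}(e^{-1}+o(1))=(1+o(1))kM^{k-s-1}e^{-s-1}.\qedhere\]
\end{proof}

Let $\lambda$ be the spectral radius of the self-adjoint operator $(\A f)(v)=\int_{N(v)}f$ on $L^2(\mu)$, and put $D=k-2\lambda$. Since $T=\tr\A^k\leq\lambda^{k-2}\tr\A^2\leq k^2\lambda^{k-2}$, Lemma \ref{lem:lower} gives $D\leq O(\log k)$. Let $f\geq0$ be an eigenfunction for $\lambda$, scaled so that $\int f=\int f^2$. Mantel's theorem for the weights $f\mu$ gives $2\lambda\leq\int f$, so
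\[0\leq\int(1-f)^2=k-\int f\leq D=O(\log k).\]
By the Cauchy--Schwarz inequality, $\lambda f(v)=d(v)+O(\sqrt{k\log k})$. Thus $f(v)=p(v)+O(k^{-1/3})$ for every $v$.

Fix $0<\theta\leq1/10$, and let $K=\{v:p(v)\geq1-\theta\}$ and $R=V\setminus K$. From now on $k$ is large in terms of $\theta$, and $o(1)$ terms may depend on $\theta$. Constants in $O(\cdot)$ depend only on $g$ unless we write $O_\theta(\cdot)$.

By the above, $\mu(R)=O_\theta(\log k)$. So all degrees in $G[K]$ exceed $2k/5$, and $G[K]$ is bipartite, with sides $A$ and $B$ say. Each side contains a vertex with $p\geq1-o(1)$, so both sides have weight $(1+o(1))M$. Each vertex of $K$ is therefore adjacent to all but $(\theta+o(1))M$ of the weight of the opposite side. Call $v$ \emph{small} if $p(v)\leq3\theta$. As $G$ is triangle-free, a vertex with neighbours in both sides is small, and clearly so is a vertex with neighbours in neither. In particular $p(v)\leq1+o(1)$ for all $v$. For $j\geq2$ we have $W_j(x,y)=\langle1_{N(x)},\A^{j-2}1_{N(y)}\rangle$, so
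\begin{equation}\label{eq:W}
W_j(x,y)\leq\lambda^{j-2}\sqrt{d(x)d(y)}\leq(1+o(1))\lambda^{j-1}.
\end{equation}
The final bound also holds for $j=1$. Define $u$ by letting $uM/2$ be the total weight of the non-adjacent pairs in $A\times B$.

\begin{lemma}\label{lem:cost}
We have $D\geq\int_R(1-p^2)+(1-3\theta)u-o(1)$.
\end{lemma}

\begin{proof}
Let $F=\int_Kf^2$, so that $k-O_\theta(\log k)\leq F\leq k$. With respect to the weights $f\mu$, let $e_1$ be the total weight of the edges inside $K$, and $e_2$ that of the edges between $K$ and $R$. The eigenvalue equation gives $\lambda F=2e_1+e_2$ and $e_2\leq\lambda\int_Rf^2$. Moreover,
\[4e_1\leq\Big(\int_Kf\Big)^2-(1-3\theta)uk\leq\big(\mu(K)-(1-3\theta)u\big)F.\]
Hence $2\lambda\leq k-\mu(R)-(1-3\theta)u+\frac{2\lambda}F\int_Rf^2$. The last term is $\int_Rp^2+o(1)$.
\end{proof}

A walk with both ends in $K$ is \emph{twisted} if it has odd length and its ends are on the same side, or it has even length and its ends are on different sides. An \emph{excursion} of \emph{size} $s$ is a twisted walk $v_0z_1\dots z_sv_1$ with $z_1,\dots,z_s\in R$. Cutting at the visits to $K$ shows that every twisted walk contains an excursion, and so does every closed walk of odd length which meets $K$.

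Two vertices on the same side of $K$ have a common neighbour, and two vertices on different sides are joined by a walk of length $3$. Since the odd girth is at least $g=2q+3$, every excursion has size at least $2q-1$, and so every twisted walk has length at least $2q$. We call an excursion of size $2q-1$ \emph{minimal}. Its ends are on different sides and are not adjacent.

For $1\leq i\leq2q-1$, let $Z_i$ be the set of vertices which occur as $z_i$ in a minimal excursion from $A$ to $B$. Let $R_i$ be the set of vertices at distance $i$ from $K$, and let $I$ be the set of vertices of $R$ which are not small. Note that $I\subset R_1$.

\begin{lemma}\label{lem:exc}
\begin{itemize}
\item[(a)] The sets $Z_i$ are disjoint and consist of small vertices, and $Z_i\subset R_{\min(i,2q-i)}$.
\item[(b)] In an excursion of size $2q$, the vertices $z_2,\dots,z_{2q-1}$ are small. If $z_1,z_{2q}\in I$, then $p(z_1)+p(z_{2q})\leq1+o(1)$ and $z_i\in R_{\min(i,2q+1-i)}$ for all $i$.
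\end{itemize}
\end{lemma}

\begin{proof}
Cut an excursion at $z_i$, and extend each of the two pieces by the same shortest path from $z_i$ to $K$. One of the resulting walks is again an excursion. We call this \emph{splitting} at $z_i$.

(a) Splitting cannot shorten a minimal excursion, so $Z_i\subset R_{\min(i,2q-i)}$. For $i<q$, a vertex of $Z_i\cap Z_{2q-i}$ would give a twisted walk of length $2i<2q$. So the sets are disjoint. In a minimal excursion from $A$ to $B$, no neighbour of $z_1$ in $A$ is adjacent to $v_1$, so $z_1$ is small. By symmetry so is $z_{2q-1}$, and the other $z_i$ have no neighbours in $K$.

(b) Let $2\leq i\leq2q-1$. If $z_i$ has no neighbour in $K$, then it is small. Otherwise splitting at $z_i$ gives a minimal excursion through $z_i$, so $z_i$ is small by (a). Now let $z_1,z_{2q}\in I$. Their neighbours in $K$ all lie on the same side, and a common neighbour would give a closed walk of length $g-2$. So $p(z_1)+p(z_{2q})\leq1+o(1)$. If $\dist(z_i,K)<\min(i,2q+1-i)$, then splitting at $z_i$ gives a minimal excursion through $z_1$ or $z_{2q}$, contradicting (a).
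\end{proof}

Let $E_s$ be the total weight of the excursions of size $s$, counting both directions and including the weights of the ends. Put $\Gamma_1=E_{2q-1}/M$ and $\Gamma_2=E_{2q}/M^2$. Then $E_s\leq k^2\mu(R)^s$ and
\begin{equation}\label{eq:G1}
\Gamma_1\leq u\prod_{i=1}^{2q-1}\mu(Z_i).
\end{equation}
Closed walks with at most one visit to $K$ have total weight at most $(\log k)^{O(k)}$, which is negligible here and below. Every other closed walk of length $k$ consists of an excursion, in one of $k$ positions, and a walk of positive length between its ends. So by (\ref{eq:W}),
\begin{equation}\label{eq:T}
T\leq(1+o(1))k\sum_sE_s\lambda^{k-s-2}=(1+o(1))k\lambda^{k-2q}(\Gamma_1+\Gamma_2+o(1)).
\end{equation}
As $\lambda^{k-2q}=(1+o(1))M^{k-2q}e^{-D}$ and $D\geq0$, Lemma \ref{lem:lower} yields
\begin{equation}\label{eq:star}
e^{D-2q}\leq(1+o(1))(\Gamma_1+\Gamma_2).
\end{equation}
For $\theta=1/10$, Lemma \ref{lem:cost} shows that the right-hand side is $O((D+1)^{2q})$. Hence $D=O(1)$. Applying Lemma \ref{lem:cost} again, for every $\theta$ we have $u=O(1)$ and $\int_R(1-p^2)=O(1)$. In particular, the small vertices have total weight $O(1)$, and $\mu(R)=O_\theta(1)$.

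\begin{lemma}\label{lem:mid}
For every fixed $\theta$, we have $\int_Rp=o(1)$.
\end{lemma}

\begin{proof}
Since $\mu(R)=O_\theta(1)$, it suffices to prove that $\mu\{v:\eta\leq p(v)\leq1-\eta\}=o(1)$ for every fixed $\eta>0$. This statement does not involve $\theta$, so we are free to choose $\theta$. Fix a small $\epsilon>0$ and let $\theta_j=2^{-j}\epsilon$. For every fixed $J$,
\[\sum_{j=0}^J\theta_j\,\mu\{p<1-\theta_j\}\leq2\int_{\{p<1-\theta_J\}}(1-p)=O(1).\]
So we can choose $\theta\leq\epsilon$, from a finite set depending only on $\epsilon$ and $g$, with $\theta\mu(R)\leq\epsilon$.

By Lemma \ref{lem:exc}(b), the excursions in which $z_1$ or $z_{2q}$ is small contribute $O(\theta\mu(R))=O(\epsilon)$ to $\Gamma_2$. To bound the others, let $\psi(x)=(1-x)2^x$. We have $2xy\leq\psi(x)\psi(y)$ for $x,y>0$ with $x+y\leq1$, because equality holds when $x+y=1$ and $x/\psi(x)$ is increasing. So if $z_1,z_{2q}\in I$, then the choices of direction and ends together contribute a factor of at most
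\[2p(z_1)p(z_{2q})\leq(1+o(1))\psi(p(z_1))\psi(p(z_{2q}))\]
to $\Gamma_2$. Put $\nu=\int_I\psi(p)$, and let $l_i$ be the weight of the small vertices in $R_i$. Given the middle edge $z_qz_{q+1}$ and $i<q$, the possible $z_i$ and the possible $z_{2q+1-i}$ form disjoint subsets of $R_i$, since otherwise there is a closed walk of length $2(q-i)+1$. Applying AM-GM to these pairs of sets and Mantel's theorem to the middle edge, and using (\ref{eq:G1}) and Lemma \ref{lem:exc}(a) for $\Gamma_1$, we obtain
\[\Gamma_1+\Gamma_2\leq u\,l_q\prod_{i=1}^{q-1}\frac{l_i^2}4+\frac{\nu^2}4\prod_{i=2}^q\frac{l_i^2}4+O(\epsilon).\]

Let $\Sigma=u+\nu+l_1+\dots+l_q$. We claim that the two main terms sum to at most $(\Sigma/(2q))^{2q}$. Fix $l_2,\dots,l_q$, the sum $u+l_1+\nu$ and the ratio $u:l_1$. Both terms are then convex functions of $\nu$, so their sum is largest when $\nu=0$ or $u=l_1=0$. In either case what remains is a product of $2q$ numbers with sum $\Sigma$, and the claim follows from AM-GM.

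Since $(\Sigma/(2q))^{2q}\leq e^{\Sigma-2q}$, inequality (\ref{eq:star}) gives $D\leq\Sigma+O(\epsilon)$. On the other hand, Lemma \ref{lem:cost} gives $D\geq\Sigma+\int_I(1-p^2-\psi(p))-O(\epsilon)$. Therefore
\[\int_I(1-p)(1+p-2^p)=O(\epsilon).\]
The function $(1-x)(1+x-2^x)$ is continuous and positive on $(0,1)$, and $I$ contains every vertex with $3\epsilon<p<1-\epsilon$. Letting $\epsilon\to0$ completes the proof.
\end{proof}

We now use tightness to pass from most vertices to all vertices. For $v\in R$, let $\mu(v)E_s(v)$ be the sum over $i$ of the total weight of the excursions of size $s$ with $z_i=v$.

\begin{lemma}\label{lem:structure}
Let $\theta=1/10$. Then $u=1+o(1)$, $\mu(Z_i)=1+o(1)$ for all $i$, and
\begin{equation}\label{eq:tau}
\tau=(1+o(1))k\lambda^{k-2q}=(1+o(1))kM^{k-2q}e^{-2q}.
\end{equation}
Moreover, every $v\in R$ satisfies $p(v)=o(1)$ and $E_{2q-1}(v)\geq(1-o(1))M$.
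\end{lemma}

\begin{proof}
For now let $\theta$ be arbitrary, and let $v\in R$. The closed walks counted by $t(v)$ are of three types.

First, the two neighbours of the initial vertex may lie on the same side of $K$. For $x,x'\in A$ we have $W_2(x,x')\geq(1-3\theta)M$, so
\[\sum_{x,x'\in N(v)\cap A}\mu(x)\mu(x')W_{k-2}(x,x')\leq\frac1{(1-3\theta)M}\sum_{x\in N(v)\cap A}\mu(x)t(x).\]
The same holds for $B$. By Lemma \ref{lem:basic}(a), these walks contribute at most $(1+O(\theta))p(v)\tau/k$.

Second, the initial vertex may be interior to an excursion. As in (\ref{eq:T}), these walks contribute at most $(1+o(1))\sum_sE_s(v)\lambda^{k-s-2}$. Here $E_s(v)\leq sk^2\mu(R)^{s-1}$. Also $E_{2q}(v)=o(M^2)$, because at least one of $z_1,z_{2q}$ is summed over $R$, and together with the adjacent end it gives a factor of at most $M\int_Rp=o(M)$. So the contribution is at most $\lambda^{k-2q}\big((1+o(1))E_{2q-1}(v)/M+o(1)\big)$.

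In the remaining case, one neighbour of the initial vertex lies in $R$, and the rest of the walk contains an excursion. Choosing this neighbour, the excursion and its position, and applying (\ref{eq:W}) to the two connecting walks, we get a contribution of $O\big(\mu(R)k\sum_sE_s\lambda^{k-s-4}\big)=o(\lambda^{k-2q})$.

Let $\kappa=k\lambda^{k-2q}/\tau$, which is $O(1)$ by Lemma \ref{lem:lower}. Since $G$ is tight, we conclude that
\begin{equation}\label{eq:point}
1-o(1)\leq(1+O(\theta))p(v)+\kappa E_{2q-1}(v)/M .
\end{equation}
If $v\in I$, then $E_{2q-1}(v)=0$ by Lemma \ref{lem:exc}(a), so $p(v)\geq1-O(\theta)$. As $\theta$ was arbitrary, every vertex of $G$ has $p=o(1)$ or $p=1+o(1)$, uniformly. Thus any two fixed values of $\theta$ give the same $K$ and $R$ for large $k$, and Lemma \ref{lem:cost} improves to $D\geq u+\mu(R)-o(1)$.

By Lemma \ref{lem:mid} we have $\Gamma_2=o(1)$. So (\ref{eq:G1}) and (\ref{eq:star}) give
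\[\exp\Big(u+\sum_i\mu(Z_i)-2q-o(1)\Big)\leq e^{D-2q}\leq(1+o(1))\Gamma_1\leq(1+o(1))\,u\prod_i\mu(Z_i).\]
The function $ye^{1-y}$ attains its maximum $1$ only at $y=1$. Hence $u$, $\Gamma_1$ and all the $\mu(Z_i)$ are $1+o(1)$, and $D=2q+o(1)$. Now (\ref{eq:T}) and Lemma \ref{lem:lower} give (\ref{eq:tau}). So $\kappa=1+o(1)$, and the last assertion follows from (\ref{eq:point}).
\end{proof}

\begin{lemma}\label{lem:fixedg}
For each odd $g\geq5$ and all sufficiently large odd $k$, every tight graph has a homomorphism to $C_g$.
\end{lemma}

\begin{proof}
Let $\theta=1/10$. We verify the conditions of Lemma \ref{lem:cut} for $Z=Z_q$. By Lemma \ref{lem:structure}, $R=Z_1\cup\dots\cup Z_{2q-1}$, so every vertex outside $Z$ is within distance $q-1$ of $K$. Extend the $2$-colouring of $K$ to $G-Z$ by alternating colours along shortest paths. A monochromatic edge would give a twisted walk of length at most $2q-1$. Hence $G-Z$ is bipartite.

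Suppose that $g\geq7$. For $v\in Z_i$, we have $E_{2q-1}(v)\leq Mu\prod_{j\neq i}\mu(Z_j)$, and this stays true if $Z_j$ is replaced by $N(v)\cap Z_j$ for $|j-i|=1$. By Lemma \ref{lem:structure}, $\mu(N(v)\cap Z_j)=1-o(1)$ for these $j$. So any two vertices of $Z$ have a common neighbour in $Z_{q-1}$, and $Z$ is independent. Since $N(Z)\subset R_{q-1}=Z_{q-1}\cup Z_{q+1}$, Lemma \ref{lem:cut} applies.

Now let $g=5$, so that $Z=R$ and $\tau/k=(1+o(1))\lambda^{k-2}$. For $z\in Z$, put $A_z=N(z)\cap A$ and $B_z=N(z)\cap B$. The set $A_z\times B_z$ consists of non-adjacent pairs, and by Lemma \ref{lem:structure} it contains a $1-o(1)$ fraction of the weight of all non-adjacent pairs in $A\times B$. It follows that any two of the sets $A_z$ intersect, so $Z$ is independent. It also follows that $\mu(A_z)=(1+o(1))\alpha$ and $\mu(B_z)=(1+o(1))\beta$ for some $\alpha,\beta$ not depending on $z$. We have $\alpha\beta=(1+o(1))M/2$ and $\alpha,\beta=o(M)$, so $\alpha,\beta\to\infty$.

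All excursions now have size $1$, and $E_1=O(M)$. Suppose that $x,y\in K$ and $j\in\{k-3,k-2\}$ are such that the walks of length $j$ from $x$ to $y$ are twisted. Sum over the position of an excursion and use (\ref{eq:W}). The two extreme positions contribute $O(k\lambda^{j-3})$ and each other position contributes $O(E_1\lambda^{j-4})$, so $W_j(x,y)=O(\lambda^{j-2})$. Together with (\ref{eq:W}), this shows that for $b,b'\in B$ and $z,z'\in Z$,
\begin{equation}\label{eq:three}
W_{k-2}(b,b')=O(\lambda^{k-4}),\quad W_{k-2}(z,b)\leq(1+o(1))\beta\lambda^{k-4},\quad W_{k-2}(z,z')=o(\lambda^{k-3}).
\end{equation}
In the middle estimate, the main term comes from first steps into $B_z$, while first steps into $A_z$ contribute $O(\alpha\lambda^{k-5})$.

For $b\in B$, we have $t(b)=\sum_y\mu(y)W_2(b,y)W_{k-2}(y,b)$. A walk of length $2$ from $b$ to $V\setminus B$ uses a vertex of $Z$, so $\sum_{y\notin B}\mu(y)W_2(b,y)=O(\alpha)$. By (\ref{eq:W}), the terms with $y\notin B$ contribute $o(\lambda^{k-2})$, and tightness gives
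\begin{equation}\label{eq:row}
\sum_{b'\in B}\mu(b')W_{k-2}(b',b)\geq(1-o(1))\lambda^{k-3}.
\end{equation}

Write $\Phi(S,S')=\sum_{x\in S,y\in S'}\mu(x)\mu(y)W_{k-2}(x,y)$. Let $v\in A$ have a neighbour $z\in Z$, and put $Z'=N(v)\cap Z$. Then $N(v)\subset(B\setminus B_z)\cup Z'$, so by (\ref{eq:three}) and (\ref{eq:row}),
\begin{align*}
t(v)&\leq\Phi(B,B)-2\Phi(B_z,B)+\Phi(B_z,B_z)+2\Phi(Z',B)+\Phi(Z,Z)\\
&\leq\Phi(B,B)-2\big(1-\mu(Z')-o(1)\big)\beta\lambda^{k-3}.
\end{align*}
As $B$ is independent, Lemma \ref{lem:basic}(a) and tightness give $\Phi(B,B)-t(v)\leq3\tau/k^3=O(\lambda^{k-4})$. Hence $\mu(Z')\geq1-o(1)$. The same argument works for $v\in B\cap N(Z)$, so Lemma \ref{lem:cut} applies.
\end{proof}

Proposition \ref{prop:key} follows from Lemma \ref{lem:largeg} for $g\geq g_0$, and from Lemma \ref{lem:fixedg} for each of the finitely many smaller values of $g$.

\subsection{The proof of Theorem \ref{thm:main}}\label{sec:exact}

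The return to unweighted graphs is a stability argument. The use of the removal lemma is taken from \cite{GK,BJ}, and the final comparison is modelled on \cite{BJ}; see \cite{CL} for a general framework. Let $P(w)$ be the value of $T$ for the cycle $C_g$ with weights $w=(w_i)_{i\in\mathbb Z_g}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $k\geq k_0$ and $\ell$. Suppose that there are counterexamples $G$ with $n\to\infty$. Blow-ups of weighted graphs of odd girth at least $g$ are $C_\ell$-free, so $G$ has at least $(1-o(1))\frac\tau{2k}(n/k)^k$ copies of $C_k$.

For odd $3\leq j<\ell$ we have $\ex(n,C_j,C_\ell)=o(n^j)$ \cite{GS,BJ}. The Graph Removal Lemma (see \cite{CF}) says that a graph with $o(n^j)$ copies of $C_j$ can be made $C_j$-free by deleting $o(n^2)$ edges. So after deleting $o(n^2)$ edges from $G$, the odd girth is at least $g$. Give every vertex weight $k/n$, so that $T\geq(1-o(1))\tau$.

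Now repeatedly delete a vertex with $t(v)<(1-k^{-4})\tau/k$ in the current graph, as long as there is one. Each deletion reduces $T$ by at most $k\mu(v)t(v)$. When total weight $s$ has been deleted, (\ref{eq:hom}) therefore gives
\[1-o(1)-(1-k^{-4})s\leq e^{-s}\leq1-s+s^2/2.\]
As $s$ grows in steps of $k/n$, the process stops with $s=o(1)$. After scaling the weights up, the remaining graph is tight, so it has a homomorphism to $C_g$ by Proposition \ref{prop:key}.

Thus all but $o(n^2)$ edges of $G$ lie in a blow-up $H$ of $C_g$ on $V(G)$, with classes $V_i$ say. Passing to a subsequence, we may assume that $k|V_i|/n\to w_i$. Then $P(w)=\tau$, so $w$ maximises $P$ subject to $\sum w_i=k$. In particular, all $w_i$ are positive and all partial derivatives of $P$ at $w$ are equal. So every vertex of $H$ lies in $(\xi+o(1))n^{k-1}$ copies of $C_k$, for the same constant $\xi>0$. Every edge of $H$ lies in $\Omega(n^{k-2})$ copies, so only $o(n^2)$ edges of $H$ are missing from $G$.

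Say that a vertex is \emph{good of type $i$} if it is adjacent in $G$ to at least $3/4$ of each of $V_{i-1}$ and $V_{i+1}$. All but $o(n)$ vertices of $V_i$ are good of type $i$. Hence the set $U$ of good vertices can be partitioned into sets $U_i$ of vertices of type $i$, with $|U_i\triangle V_i|=o(n)$.

Any two equal or non-adjacent vertices $i,j$ of $C_g$ are joined by a walk of length $g-3=\ell-1$. Following this walk greedily and ending with a common neighbour, we can join any two distinct vertices of $U_i$ and $U_j$ by a path of length $\ell-1$. So these vertices are not adjacent, and $G[U]$ is a subgraph of the blow-up with classes $U_i$.

Let $v\notin U$. If $i-j\not\equiv0,\pm2\pmod g$, then $C_g$ has a walk of length $g-4=\ell-2$ from $i$ to $j$. Suppose that $v$ has $\Omega(n)$ neighbours in both $V_i$ and $V_j$. Then $H-v$ has $\Omega(n^{\ell-1})$ paths of length $\ell-2$ between these two sets of neighbours. One of them lies in $G$ and forms a $C_\ell$ with $v$, which is impossible. So for some $i$, all but $o(n)$ neighbours of $v$ lie in $V_{i-1}\cup V_{i+1}$. As $v$ is not good, it misses at least a quarter of one of these sets. Hence $v$ lies in at most $(\xi-\eta)n^{k-1}$ copies of $C_k$ in $G$, for a constant $\eta>0$.

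Let $H'$ be the blow-up with classes $U_0\cup(V(G)\setminus U),U_1,\dots,U_{g-1}$. The number of $k$-cycles in $H'$ exceeds that in $G$ by at least $(n-|U|)(\eta-o(1))n^{k-1}$. Since $G$ is extremal, $U=V(G)$, so $G\subset H'$. Every edge of $H'$ lies in a $k$-cycle, so $G=H'$, a contradiction.
\end{proof}

\subsection{The proof of Theorem \ref{thm:bal}}\label{sec:bal}

Here $g\to\infty$. We maximise $P(w)$ over $w\geq0$ with $\sum w_i=k$. Let $\bar w$ be the vector with all entries $k/g$, and put $\gamma_0=a^2(1-a)$. For some $\epsilon'>0$ depending only on $\epsilon$, we have $g\geq(\gamma_0+\epsilon')m^3$ in part (i) and $g\leq(\gamma_0-\epsilon')m^3$ in part (ii). When $1\leq m=O(g^{1/3})$, we have $P(\bar w)=2g\binom km(k/g)^k$, and so
\begin{equation}\label{eq:unif}
\log P(\bar w)=2m+m\log(eg/m)+O(\log g).
\end{equation}

Let $\A$ now be the symmetric $g\times g$ matrix with entries $\sqrt{w_iw_{i+1}}$ on the edges of $C_g$, and let $\lambda$ be its spectral radius. Put $s_l=\frac12\tr\A^{2l}$ and $\Pi=\prod w_i$. Expanding the determinant gives $\det(I-z\A)=\phi(z^2)-2\Pi z^g$ for a polynomial $\phi$ with $\phi(0)=1$. We also have $-\log\det(I-z\A)=\sum_j(\tr\A^j)z^j/j$. Comparing the odd terms of degree less than $3g$ and the even terms of degree less than $2g$, we find that for $m<g$,
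\[P=2k\,\Pi\,Q_m,\qquad\text{where}\qquad\sum_{j\geq0}Q_jz^j=\exp\Big(\sum_{l\geq1}s_lz^l/l\Big).\]
Each $Q_j$ is a homogeneous polynomial in $w$ of degree $2j$ with non-negative coefficients. Since $w_i\partial_is_l=l(\A^{2l})_{ii}$, we have $w_i\partial_iQ_j=\sum_{l=1}^j(\A^{2l})_{ii}Q_{j-l}$. Summing over $i$ gives $jQ_j\geq s_1Q_{j-1}$. As $(\A^{2l})_{ii}\leq\lambda^{2l-2}(\A^2)_{ii}$, it follows that
\begin{equation}\label{eq:xi}
x_i:=w_i\partial_i\log Q_m\leq\frac{2m}{s_1}w_i(w_{i-1}+w_{i+1})\qquad\text{whenever }m\lambda^2\leq s_1/2 .
\end{equation}

\begin{lemma}\label{lem:near}
If $g\geq(\gamma_0+\epsilon')m^3$, then every maximiser of $P$ has $w_i=1+o(1)$ for all $i$.
\end{lemma}

\begin{proof}
At a maximiser, Lagrange multipliers give $w_i=w_i\partial_i\log P=1+x_i$, where $x_i\geq0$ and $\sum x_i=2m$. Hence $1\leq w_i\leq2m+1$, $g\leq s_1\leq g+O(m^2)$ and $s_2=O(g+m^4)$. If $m\lambda^2=o(g)$, then (\ref{eq:xi}) gives $x_i=O(m^2/g)w_i=o(w_i)$, and we are done.

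The spectral radius of a weighted graph is at most the maximum of $\sqrt{d(v)d(v')}$ over its edges $vv'$, as one sees by applying the adjacency operator to $\sqrt d$. So some four consecutive weights sum to at least $2\lambda$. This implies that
\[\lambda\leq m+2\qquad\text{and}\qquad\Pi\leq(2m+1)^4e^{2m-2\lambda+4}.\]
We may therefore assume that $\gamma=g/m^3$ is bounded, and it suffices to show that $b=\lambda/m$ is $o(1)$.

Let $\xi=\min(1,\gamma/b^2)$ and $z=\xi m/g=\min(m/g,\lambda^{-2})$. Then $s_1z=\xi m+O(1)$, and $s_lz^l\leq s_2z^2=O(1)$ for $l\geq2$. Therefore
\[\log Q_m\leq-m\log z+\sum_{l=1}^ms_lz^l/l\leq m\log\frac g{\xi m}+\xi m+O(\log g).\]
Comparing with (\ref{eq:unif}), we obtain
\[\Psi_\gamma(b):=-2b+\xi-1-\log\xi\geq-o(1).\]
For $b\leq\sqrt{\gamma_0}$ we have $\Psi_{\gamma_0}(b)=-2b$. For larger $b$, its derivative is $2(b^2(1-b)-\gamma_0)/b^3$. Since $a>2/3$, the only local maximum of $\Psi_{\gamma_0}$ on $(0,\infty)$ is at $b=a$, where the value is $-3a-\log(1-a)=0$. Thus $\Psi_{\gamma_0}\leq0$. For $\gamma>\gamma_0$, we have $\Psi_\gamma(b)=-2b$ if $b\leq\sqrt{\gamma_0}$, and $\Psi_\gamma(b)<\Psi_{\gamma_0}(b)$ otherwise. So $\Psi_\gamma(b)<0$ for all $b>0$, and compactness gives $b=o(1)$.
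\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bal}]
(i) Let $w\in[0.99,1.01]^g$. Choose a term of $Q_m$ with probability proportional to its value at $w$, and let $Y_i$ be the exponent of $w_i$ in it. Then $\sum_jY_j=2m$, and $\E Y_i=x_i=O(m/g)$ by (\ref{eq:xi}). Hence
\[\sum_j|w_iw_j\partial_i\partial_j\log Q_m|\leq\E Y_i+\sum_j|\mathrm{Cov}(Y_i,Y_j)|\leq(4m+1)\E Y_i=o(1).\]
So on this box the Hessian of $\log P$ differs from $-I$ by a matrix whose absolute row sums are at most $1/10$. In particular $\log P$ is strictly concave there. By Lemma \ref{lem:near} and cyclic symmetry, $\bar w$ is the unique maximiser of $P$.

Now fix $g$ and $k$, and let $n$ be large. By Theorem \ref{thm:main}, an extremal graph is a blow-up of $C_g$. Write its class sizes as $w_in/k$, and note that $w\to\bar w$. The number of $k$-cycles in such a blow-up, multiplied by $2k(k/n)^k$, is a cyclically symmetric polynomial $P_n(w)$ whose coefficients tend to those of $P$. So all partial derivatives of $\log P_n$ at $\bar w$ are equal, and the Hessian of $\log P_n$ satisfies the above bound with $1/8$ in place of $1/10$.

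Let $w_i$ be the largest weight and $w_j$ the smallest. Suppose that $\Delta=w_i-w_j\geq2h$, where $h=k/n$. Move weight $y$ from $i$ to $j$, for $0\leq y\leq h$. Along this segment, the derivative of $\log P_n$ is at least $(\Delta-2y)-\Delta/4$. So moving one vertex from class $i$ to class $j$ increases $\log P_n$ by at least $3\Delta h/4-h^2>0$, a contradiction. Hence the blow-up is balanced.

(ii) It suffices to find $w$ with $P(w)>P(\bar w)$. Suppose first that $m\leq6g^{1/3}$, and let $\gamma=g/m^3\leq\gamma_0-\epsilon'$. Give two adjacent vertices weight $am$ each, and split the remaining weight equally. Then all weights are at least $1$, and $\log\Pi=2(1-a)m+O(\log g)$. Count the closed walks which go round the cycle once, backtrack $j=\lfloor am\rfloor$ times on the heavy edge, and backtrack once on each of $m-j$ other edges. This gives $P(w)\geq\Pi(am)^{2j}\binom{g-1}{m-j}$. By (\ref{eq:unif}) and $-3a=\log(1-a)$,
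\begin{align*}
\log\frac{P(w)}{P(\bar w)}&\geq m\big(-3a+2a\log a-a\log\gamma-(1-a)\log(1-a)\big)-O(\log g)\\
&=am\log(\gamma_0/\gamma)-O(\log g)>0.
\end{align*}

Suppose now that $m>6g^{1/3}$. A closed walk of length $k$ in $C_g$ makes at most $m$ steps in one of the two directions. Since $(k/g)^g\leq e^{2m}$, we get
\[P(\bar w)\leq2g(k/g)^k\sum_{j\leq m}\binom kj\leq2g(ek/g)^{2m}(ek/m)^m.\]
This is less than the value $2km^{2m}$ achieved by the weights used in (\ref{eq:crude}), provided that $mg^{2/3}>ek$. For large $g$ we indeed have $mg^{2/3}>3g+mg^{2/3}/2>eg+2em=ek$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The first half of the proof of Theorem \ref{thm:main} uses only that $G$ is asymptotically extremal. So for $k\geq k_0$ we also obtain stability: every $n$-vertex $C_\ell$-free graph with $(1-o(1))\ex(n,C_k,C_\ell)$ copies of $C_k$ differs in $o(n^2)$ edges from a blow-up of $C_{\ell+2}$.

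The same argument shows that $\ex(n,C_k,C_\ell)=(1+o(1))\frac{\tau}{2k}(n/k)^k$. By (\ref{eq:tau}), for each fixed odd $\ell\geq3$ and odd $k\to\infty$,
\[\lim_{n\to\infty}\frac{\ex(n,C_k,C_\ell)}{n^k}=\frac{1+o(1)}{2^{k+1}}\Big(\frac2{ek}\Big)^{\ell-1}.\]

We have not proved Conjecture \ref{conj} in full. In view of the known results for $k=\ell+2$, the pairs which remain open are those with $\ell+4\leq k<k_0$. We made no attempt to optimise $k_0$. The value given by our proof is very large, since the relative error in Lemma \ref{lem:light} decays only like a power of $1/\log g$, so the remaining pairs seem to need a different argument.

\end{document}
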